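\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rest}{\upharpoonright}

\title{Order Types and Cardinalities of Ultraproducts of Finite Sets in ZFC and ZF + DC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In ZFC, infinite ultraproducts $\prod A_n/U$ and $\prod B_n/U$ of finite linear orders are isomorphic whenever $0<\lim_U \log|A_n|/\log|B_n|<\infty$. Consistently, the converse holds for some Ramsey ultrafilter $U$. An ultrafilter on $\omega$ with a non-isomorphic pair exists if and only if CH fails. We also remove the inaccessible cardinal from Kowalczyk's classification of the cardinalities of these ultraproducts in ZF + DC, and prove that classification in $L(\mathbb R)[U]$ under determinacy.
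\end{abstract}

\section{Introduction}

Can a single ultrafilter on $\omega$ give two non-isomorphic infinite ultraproducts of finite linear orders? The question comes from work of Barto\v{s}ov\'a, D\v{z}amonja, Patel, and Scow \cite{BDPS}. Kowalczyk \cite{Kow} settled its ZF + DC version. He showed that if $U$ is $[\omega]^\omega$-generic over the Solovay model, then infinite ultraproducts $\prod_n f(n)/U$ and $\prod_n g(n)/U$ are isomorphic, or even equinumerous, exactly when $0<\lim_U f(n)/g(n)<\infty$. His model requires an inaccessible cardinal. He left open the question in ZFC, and also whether his classification holds in $L(\mathbb R)[U]$ under AD.

In this paper we answer both questions and eliminate the inaccessible. Our main theorem determines which pairs are provably isomorphic in ZFC. The criterion is Kowalczyk's, applied to the logarithms of the sizes.

\begin{thm}\label{main}
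If ZF is consistent, then so is ZFC together with the existence of a Ramsey ultrafilter $U$ on $\omega$ for which the following are equivalent whenever $f(n),g(n)\to_U\infty$:
\begin{enumerate}[{(1)}]
\item $0<\lim_U \log f(n)/\log g(n)<\infty$.
\item $\prod_n (f(n),<)/U\cong\prod_n (g(n),<)/U$.
\item Each of these two linear orders embeds in the other.
\end{enumerate}
ZFC proves $(1)\implies(2)\implies(3)$ for every ultrafilter on $\omega$.
\end{thm}

For the original question we find the exact hypothesis.

\begin{thm}[ZFC]\label{ch}
Some ultrafilter on $\omega$ has two non-isomorphic infinite ultraproducts of finite linear orders if and only if CH fails.
\end{thm}

It is natural to ask whether the equivalence in Theorem \ref{main} can hold for all ultrafilters, or whether the failure of CH suffices to produce one for which it holds. Both answers are negative (Propositions \ref{product} and \ref{slalom}). Without choice we prove the following.

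\begin{thm}\label{dc}
If ZF is consistent, then so is ZF + DC together with the existence of a Ramsey ultrafilter $U$ on $\omega$ for which the following are equivalent whenever $f(n),g(n)\to_U\infty$:
\begin{enumerate}[{(1)}]
\item $0<\lim_U f(n)/g(n)<\infty$.
\item $\prod_n (f(n),<)/U\cong\prod_n (g(n),<)/U$.
\item There is a bijection between $\prod_n f(n)/U$ and $\prod_n g(n)/U$.
\end{enumerate}
The equivalence also holds in $L(\mathbb R)[U]$ whenever $L(\mathbb R)$ satisfies AD and $U$ is $[\omega]^\omega$-generic over $L(\mathbb R)$.
\end{thm}

The closest earlier results in ZFC concern models of Peano arithmetic. Shelah \cite{Sh924} proved that infinite initial segments $[0,a)$ and $[0,b)$ are isomorphic when $\log a/\log b$ is infinitely close to $1$. From $\diamondsuit$ he built models in which no other pairs are isomorphic, and he asked what happens in $\aleph_1$-saturated models. Zhao \cite{Zhao} recently built, in ZFC, models in which $[0,a^2)$ does not embed in $[0,a)$. Theorem \ref{main} shows that ultrapowers of $\omega$ behave differently: there $[0,a^2)$ and $[0,a)$ are isomorphic for every infinite $a$.

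\section{Background and Notation}

All filters are proper and contain the cofinite sets. A set is \textit{$D$-positive} if it meets every member of the filter $D$. An ultrafilter on $\omega$ is \textit{Ramsey} if every $e:\omega\to\omega$ is constant or injective on one of its members. We always assume, as we may, that $f(n),g(n)\geq2$ for all $n$.

If $a=[f]\in\omega^\omega/U$, we identify $\prod_n(f(n),<)/U$ with the interval $[0,a)$. A set or function is \textit{internal} if it is an ultraproduct of sets or functions. For an ultraproduct $X$ of finite sets, $|X|\in\omega^\omega/U$ denotes its internal cardinality. By \textit{saturation} we mean the ZFC fact that a countable family of internal sets with the finite intersection property has nonempty intersection.

For $S\subseteq\omega^2$, $x\in\omega^\omega$, and a family $w$ of subsets of $\omega^2$, write
\[
S(n)=\{k:(n,k)\in S\},\quad S^x=\{n:(n,x(n))\in S\},\quad w^x=\{S^x:S\in w\}.
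\]
An ultrafilter $w$ on $\omega^2$ \textit{lies over} a filter $u$ on $\omega$ if $A\times\omega\in w$ for all $A\in u$. In that case $u\subseteq w^x$ for every $x$. We let $\pi:\omega^3\to\omega^2$ be the projection to the first two coordinates.

The Cohen poset $\mathbb C_A$ consists of the finite partial functions from $A\times\omega$ to $\omega$. If $G$ is generic for it, $c_\alpha\in\omega^\omega$ is the real added at $\alpha\in A$, and $G\rest B=G\cap\mathbb C_B$. We need two standard facts. The first underlies the weak Freese--Nation property of $\mathcal P(\omega)$ in the Cohen model \cite{FKS}.

\begin{lem}\label{cohen}
Let $N$ be a transitive model of ZFC and let $N'=N[G]$ be an extension by one or more Cohen reals.
\begin{enumerate}[(a)]
\item For every $\Gamma\subseteq\omega^3$ in $N'$ there is in $N'$ a countable family $\mathcal C\subseteq N$ of supersets of $\Gamma$ such that every superset of $\Gamma$ in $N$ contains a member of $\mathcal C$.
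\item If $u$ is an ultrafilter on $\omega$ in $N$ and $e\in\omega^\omega\cap N$, then $e$ is constant or injective on some $B\in N'$ which has infinite intersection with every member of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a $\mathbb C_A$-name $\dot\Gamma$ with $A$ countable. For $t\in G\rest A$ let $C_t$ be the set of $z$ such that some extension of $t$ forces $z\in\dot\Gamma$. Then $\Gamma\subseteq C_t\in N$. If $\Gamma\subseteq C\in N$, then some $t\in G\rest A$ forces this, and $C_t\subseteq C$.

For (b), we may assume that $e$ is constant on no member of $u$. Then $e$ takes infinitely many values on each member of $u$, so $B=\{n:c(e(n))=n\}$ works for any Cohen real $c$ over $N$.
\end{proof}

\section{Proof of the Main Theorem}

We begin with the implication $(1)\implies(2)$. The argument is an additive version of the representation of Robinson's asymptotic numbers as a Hahn field, see Luxemburg \cite{Lux} and Todorov and Wolf \cite{TW}.

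\begin{thm}[ZFC]\label{iso}
Let $U$ be an ultrafilter on $\omega$, and let $a=[f]$ and $b=[g]$ be infinite. If $r=\lim_U\log g(n)/\log f(n)$ satisfies $0<r<\infty$, then $[0,a)\cong[0,b)$.
\end{thm}

\begin{proof}
For $x\in\mathbb R^\omega/U$ put
\[
v(x)=\lim_U\frac{\log(1+|x(n)|)}{\log f(n)}\in[0,\infty].
\]
Then $v(x+y)\leq\max(v(x),v(y))$, and $v(qx)=v(x)$ for nonzero $q\in\mathbb Q$. We call $v(x)$ the \textit{value} of $x$. Note that
\begin{equation}\label{lead}
\text{if $v(x-y)<v(y)$, then $x$ and $y$ have the same value and sign.}\tag{$*$}
\end{equation}
Let $R=\{x:v(x)<\infty\}$ and $O=\{x:v(x)=0\}$, and let $\mathfrak m$ be the set of $x$ such that $|x|\leq a^{-\varepsilon}$ for some real $\varepsilon>0$. These are vector spaces over $\mathbb Q$. Choose a subspace $K$ with $O=K\oplus\mathfrak m$ and $1\in K$.

For nonzero $k\in K$ the ratio $\log|k|/\log a$ is infinitesimal. Hence $v(a^sk)=s$ and $v(b^sk)=rs$ for real $s>0$. By \eqref{lead}, the sums
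\[
D_0=O\oplus\bigoplus_{s>0}a^sK,\qquad E_0=O\oplus\bigoplus_{s>0}b^sK
\]
are direct, and an element of either which is not in $O$ has the value and sign of its nonzero term with largest $s$. Furthermore,
\begin{equation}\label{approx}
\text{for every $z\in R\setminus O$ there is $d\in D_0$ with $v(z-d)<v(z)$.}\tag{$**$}
\end{equation}
Indeed, if $s=v(z)$, then $z/a^s\in O$. Write $z/a^s=k+m$ with $k\in K$ and $m\in\mathfrak m$, and take $d=a^sk$. Using $b^{s/r}$ in place of $a^s$ gives the same statement for $E_0$.

Call a linear bijection $\sigma$ between subspaces of $R$ \textit{good} if it preserves order and $v(\sigma x)=rv(x)$ for all $x$ in its domain. The map $D_0\to E_0$ which fixes $O$ pointwise and sends $a^sk$ to $b^sk$ is good. By Zorn's lemma it has a maximal good extension $\sigma:D\to E$. We claim that $D=E=R$.

Suppose $x\in R\setminus D$, and put $\rho(d)=rv(x-d)$ for $d\in D$. These numbers are positive since $O\subseteq D$, and by \eqref{approx} there is no least one. Choose $d_i\in D$ such that $\rho_i=\rho(d_i)$ strictly decreases to their infimum. For $j>i$ we have $v(\sigma d_j-\sigma d_{i+1})\leq\rho_{i+1}<\rho_i$, so $|\sigma d_j-\sigma d_{i+1}|\leq a^{\rho_i}$. By saturation there is $y$ such that
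\[
|y-\sigma d_{i+1}|\leq a^{\rho_i}\quad\text{for all }i.
\]
In particular $y\in R$. Given $d\in D$, choose $i$ with $\rho_i<\rho(d)$ and let $d'=d_{i+1}$. Since $v(x-d')<v(x-d)$, the elements $d'-d$ and $x-d$ have the same value and sign. Since $v(y-\sigma d')\leq\rho_i<\rho(d)=v(\sigma(d'-d))$, so do $y-\sigma d$ and $\sigma(d'-d)$. Thus $y-\sigma d$ has the sign of $x-d$ and has value $rv(x-d)>0$. It follows that $y\notin E$ and that $qx+d\mapsto qy+\sigma d$ is good, contradicting maximality. So $D=R$. The same argument for $\sigma^{-1}$ and $1/r$ gives $E=R$.

Now $\sigma$ is an automorphism of the ordered group $R$ with $\sigma(1)=1$ and $\sigma(a)=b$. Let $Z=R\cap(\mathbb Z^\omega/U)$. The intervals $[z,z+1)$ for $z\in Z$ partition $R$, and therefore so do their images $[\sigma z,\sigma z+1)$. Each image contains exactly one element of $Z$, namely $\lceil\sigma z\rceil$. Hence $z\mapsto\lceil\sigma z\rceil$ is an order automorphism of $Z$ which fixes $0$ and sends $a$ to $b$.
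\end{proof}

To rule out all other isomorphisms we build an ultrafilter along a sequence of Cohen reals. Each potential embedding is guessed by a diamond sequence, and is destroyed by filling a cut whose image is never filled afterwards. This general plan goes back to Shelah \cite{Vive}. We first set up the requirement that a cut stays unfilled.

Let $D$ be a filter on $\omega$. A \textit{$D$-tower} is a sequence $I=(I_\xi)_{\xi<\omega_1}$, where each $I_\xi$ assigns to every $n$ a finite interval $I_\xi(n)\subseteq\omega$, and $\{n:I_\eta(n)\subseteq I_\xi(n)\}\in D$ whenever $\xi<\eta$. We say that $D$ \textit{omits} $I$ if for every $D$-positive $B$ and every $y\in\omega^\omega$ there is $\xi$ such that
\[
\{n\in B:y(n)\notin I_\xi(n)\}
\]
is $D$-positive. If $\xi$ has this property, then so does every larger countable ordinal. An ultrafilter $u$ omits $I$ exactly when the intervals $\prod_nI_\xi(n)/u$ have empty intersection.

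\begin{lem}\label{extend}
\begin{enumerate}[(a)]
\item If $D$ omits $I$ and $A$ is $D$-positive, then the filter generated by $D$ and $A$ omits $I$.
\item If $D_0\subseteq D_1\subseteq\cdots$ all omit $I$, then so does $\bigcup_iD_i$.
\item Assume CH. If $D$ omits each of at most $\aleph_1$ towers, then some ultrafilter extending $D$ omits them all.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the definition to $A\cap B$. For (b), given $B$ and $y$, take a witness $\xi_i$ for each $D_i$; then $\sup_i\xi_i$ is a witness for the union. For (c), list the pairs $(y,I)$ in order type $\omega_1$, and for each in turn add to the filter a positive set of the form $\{n:y(n)\notin I_\xi(n)\}$. By (a) and (b) all the towers are omitted at every countable stage, so the recursion continues. Any ultrafilter extending the final filter works.
\end{proof}

Let $u$ be an ultrafilter on $\omega$, let $I$ be a $u$-tower, and let $w$ be an ultrafilter on $\omega^2$ lying over $u$. We say that $w$ \textit{omits} $I$ if for every $h:\omega^2\to\omega$ there is $\xi$ with $\{(n,k):h(n,k)\notin I_\xi(n)\}\in w$.

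\begin{lem}\label{preserve}
Let $N'$ be an extension of $N$ by Cohen reals. Suppose that in $N$ the objects $u,I,w$ are as above and $w$ omits $I$. If $x\in\omega^\omega\cap N'$ and $\emptyset\notin w^x$, then in $N'$ the filter generated by $w^x$ omits $I$.

In particular, if an ultrafilter $u$ omits $I$ in $N$, then the filter it generates in $N'$ omits $I$.
\end{lem}

\begin{proof}
Suppose $B$ and $y$ are a counterexample. For each $\xi$ there is $S_\xi\in w$ such that $y(n)\in I_\xi(n)$ for all $n\in B\cap S_\xi^x$. So $\Gamma=\{(n,x(n),y(n)):n\in B\}$ is contained in each of the sets
\[
C_\xi=\{(n,k,l):(n,k)\notin S_\xi\text{ or }l\in I_\xi(n)\}\in N.
\]
By Lemma \ref{cohen}(a) there is a single $C\in N$ with $\Gamma\subseteq C\subseteq C_\xi$ for uncountably many $\xi$. As $B$ is positive, $\pi[C]$ meets every member of $w$, so $\pi[C]\in w$. In $N$ choose $h:\omega^2\to\omega$ with $(n,k,h(n,k))\in C$ for all $(n,k)\in\pi[C]$. For uncountably many $\xi$, the set $\{(n,k):h(n,k)\in I_\xi(n)\}$ contains $\pi[C]\cap S_\xi$ and so belongs to $w$. Since $I$ is a tower, it belongs to $w$ for every $\xi$, a contradiction.

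For the last statement, take $x=0$ and let $w$ be the copy of $u$ concentrated on $\omega\times\{0\}$.
\end{proof}

The next lemma chooses the cut to be filled. This is where the logarithms enter: sets which are larger than every finite power of $a$ satisfy a pigeonhole principle for $a$ colors.

\begin{lem}[CH]\label{kill}
Let $u$ be an ultrafilter on $\omega$ which omits every tower in a family $\mathcal I$ of size at most $\aleph_1$. Let $a,b\in\omega^\omega/u$ satisfy $a\geq2$ and $a^k<b$ for all $k<\omega$, and let $F:[0,b)\to[0,a)$ be an order embedding. Then there are elements $l_\xi\leq r_\xi<b$ for $\xi<\omega_1$, a $u$-tower $J$, and an ultrafilter $w$ lying over $u$ such that:
\begin{enumerate}[(a)]
\item $\{(n,k):l_\xi(n)\leq k\leq r_\xi(n)\}\in w$ for every $\xi$.
\item $\prod_nJ_\xi(n)/u=[F(l_\xi),F(r_\xi)]$ for every $\xi$.
\item $w$ omits every tower in $\mathcal I\cup\{J\}$.
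\end{enumerate}
\end{lem}

\begin{proof}
Call an internal set $X\subseteq[0,b)$ \textit{large} if $|X|>a^k$ for all $k<\omega$. If $X$ is large, then so is any internal subset of size at least $\lfloor|X|/2\rfloor$, and so is a biggest piece of any internal partition of $X$ into at most $a+1$ pieces. By saturation, every countable decreasing family of large sets has a large common subset.

Each $h:\omega^2\to\omega$ induces an internal function $\hat h([x])=[n\mapsto h(n,x(n))]$. By CH we can list, in order type $\omega_1$, all such $h$ and all pairs $(h,I)$ with $I\in\mathcal I$. We build a decreasing sequence $(X_\xi)_{\xi<\omega_1}$ of large sets, starting from $[0,b)$ and taking large common subsets at limits.

Suppose the $\xi$th item is a pair $(h,I)$. Let $z$ be a median of $\hat h$ on $X_\xi$, so that each of
\[
\{x\in X_\xi:\hat h(x)\leq z\},\qquad\{x\in X_\xi:\hat h(x)\geq z\}
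\]
contains at least half of $X_\xi$. Since $u$ omits $I$, some interval $\prod_nI_\eta(n)/u$ does not contain $z$, and so lies on one side of $z$. Let $X_{\xi+1}$ be one of the two sets whose image under $\hat h$ misses this interval.

Suppose the $\xi$th item is a function $h$. Take a large $Y\subseteq X_\xi$ on which $\min(\hat h,a)$ has a constant value $z$. Split $Y$ into its lower half $Y_0$ and its upper half $Y_1$. The two intervals $[F(\min Y_j),F(\max Y_j)]$ are disjoint subsets of $[0,a)$. Choose $j$ such that the $j$th interval does not contain $z$, and let $X_{\xi+1}=Y_j$. Then the image of $X_{\xi+1}$ under $\hat h$ misses $[F(\min X_{\xi+1}),F(\max X_{\xi+1})]$.

Put $l_\xi=\min X_\xi$ and $r_\xi=\max X_\xi$, and choose $J$ satisfying (b). It is a tower because $F$ is increasing. Let $w$ consist of the sets $S\subseteq\omega^2$ such that $X_\xi\subseteq\prod_nS(n)/u$ for some $\xi$. This is a filter which contains $A\times\omega$ for all $A\in u$ and satisfies (a). Steps of the second kind, applied to characteristic functions, show that it is an ultrafilter. Steps of the first kind show that it omits each $I\in\mathcal I$, and steps of the second kind show that it omits $J$.
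\end{proof}

\begin{thm}\label{noembed}
Let $G$ be $\mathbb C_{\omega_2}$-generic over $L$. In $L[G]$ there is a Ramsey ultrafilter $U$ such that if $\lim_U\log g(n)/\log f(n)=\infty$, then $\prod_n(g(n),<)/U$ does not embed in $\prod_n(f(n),<)/U$.
\end{thm}

\begin{proof}
Let $N_\alpha=L[G\rest\alpha]$. For $\alpha<\omega_2$ this model satisfies CH. If $\alpha\leq\omega_2$ has uncountable cofinality, then every real of $N_\alpha$ lies in some earlier $N_\beta$.

There is in $L$ a sequence $(\dot q_\delta)_{\delta<\omega_2}$, with $\dot q_\delta$ a $\mathbb C_\delta$-name, whose values $q_\delta\in N_\delta$ have the following properties in $L[G]$:
\begin{enumerate}[(i)]
\item Every $e\in\omega^\omega$ is equal to some $q_\delta$.
\item For all $f,g\in\omega^\omega$ and $\Phi:\omega^\omega\to\omega^\omega$, there is $\delta$ with $q_\delta=(f,g,\Phi\rest N_\delta)$.
\end{enumerate}
To see this, work in $L$ and let $\mathcal R_\alpha$ be the set of nice $\mathbb C_\alpha$-names for elements of $\omega^\omega$. For $\alpha<\omega_2$ these sets have size $\aleph_1$, and the chain they form is continuous at ordinals of uncountable cofinality. Use the successor ordinals $\delta$ to enumerate $\mathcal R_{\omega_2}$, giving (i). A name for $\Phi$ induces a map $\mathcal R_{\omega_2}\to\mathcal R_{\omega_2}$. A diamond sequence on $\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$ guesses names for $f$ and $g$, and the restriction of this map to $\mathcal R_\delta$, at some $\delta$ such that $\mathcal R_\delta$ contains both names and is closed under the map. Evaluating the guess by $G\rest\delta$ gives (ii).

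We build increasing sequences $(u_\alpha)_{\alpha<\omega_2}$ and $(\mathcal I_\alpha)_{\alpha<\omega_2}$ with $u_\alpha,\mathcal I_\alpha\in N_\alpha$. In $N_\alpha$, the set $u_\alpha$ will be an ultrafilter, and $\mathcal I_\alpha$ will be a family of at most $\aleph_1$ towers omitted by $u_\alpha$. Whenever we choose an object in $N_\alpha$, we take the least one in the canonical well-order of $L[G\rest\alpha]$. This ensures that the construction below $\alpha$ belongs to $N_\alpha$. Start with an ultrafilter $u_0$ of $L$ and $\mathcal I_0=\emptyset$.

At a limit $\alpha$, let $\mathcal I_\alpha=\bigcup_{\beta<\alpha}\mathcal I_\beta$. If $\alpha$ has uncountable cofinality, then $u_\alpha=\bigcup_{\beta<\alpha}u_\beta$ works. Otherwise, Lemmas \ref{preserve} and \ref{extend}(b) show that this union generates a filter in $N_\alpha$ which omits each member of $\mathcal I_\alpha$. Extend it to $u_\alpha$ by Lemma \ref{extend}(c).

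At a successor $\delta+1$, we first define $\mathcal I_{\delta+1}$ and a filter $D\supseteq u_\delta$ in $N_{\delta+1}$ which omits all its members. There are three cases.

Suppose $q_\delta=(f,g,\Phi)$, and in $N_\delta$ the formula $F([x])=[\Phi(x)]$ defines a map on $[0,[g])$ such that Lemma \ref{kill} applies to $u_\delta$, $\mathcal I_\delta$, $a=[f]$, $b=[g]$, and $F$. Take $l_\xi,r_\xi,J,w$ from that lemma. Each $S\in w$ has infinitely many nonempty sections, so $\emptyset\notin w^{c_\delta}$ by genericity. Let $\mathcal I_{\delta+1}=\mathcal I_\delta\cup\{J\}$ and let $D$ be generated by $w^{c_\delta}$. This works by Lemma \ref{preserve}.

Suppose $q_\delta=e\in\omega^\omega$. Let $\mathcal I_{\delta+1}=\mathcal I_\delta$ and let $D$ be generated by $u_\delta$ and the set $B$ of Lemma \ref{cohen}(b). This works by Lemmas \ref{preserve} and \ref{extend}(a). In the remaining case, let $\mathcal I_{\delta+1}=\mathcal I_\delta$ and let $D$ be generated by $u_\delta$. In all three cases, extend $D$ to $u_{\delta+1}$ by Lemma \ref{extend}(c).

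Let $U=\bigcup_\alpha u_\alpha$. This is an ultrafilter in $L[G]$ which omits every tower in $\bigcup_\alpha\mathcal I_\alpha$, and it is Ramsey by (i). Suppose that $\lim_U\log g(n)/\log f(n)=\infty$ and $F:[0,[g])\to[0,[f])$ is an order embedding. Choose $\Phi:\omega^\omega\to\omega^\omega$ with $F([x])=[\Phi(x)]$ for $[x]<[g]$, and take $\delta$ as in (ii). Since $u_\delta=U\cap N_\delta$, the first case occurs at $\delta+1$. Thus $l_\xi\leq[c_\delta]\leq r_\xi$ for every $\xi$, and so $F([c_\delta])\in\prod_nJ_\xi(n)/U$ for every $\xi$. This is impossible, as $U$ omits $J$.
\end{proof}

Theorem \ref{iso} gives $(1)\implies(2)$, the implication $(2)\implies(3)$ is trivial, and Theorem \ref{noembed} gives $(3)\implies(1)$. Theorem \ref{main} follows.

\section{Proof of the Equivalence with $\neg$CH}

For ultrafilters $U_0,U_1$ on $\omega$, let
\[
U_0\otimes U_1=\{S\subseteq\omega^2:\{m:S(m)\in U_1\}\in U_0\}.
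\]
We regard it as an ultrafilter on $\omega$ by means of a bijection. An ultraproduct by $U_0\otimes U_1$ is the $U_0$-ultraproduct of the corresponding $U_1$-ultraproducts. This identification needs only countable choice.

A subset $C$ of a linear order $A$ is \textit{weakly skeleton like} in $A$ if for every $a\in A$ there is a countable $C_a\subseteq C$ such that any $b\leq c$ in $C$ with $[b,c]\cap C_a=\emptyset$ stand in the same order relation to $a$. We use two results of Farah and Shelah, specialized to linear orders.

\begin{thm}[Farah, Shelah {\cite[\S3 and \S4]{FS}}]\label{fs}
\begin{enumerate}[(a)]
\item Every linear order of size $\mathfrak c$ has a weakly skeleton like copy in $\prod_n(n+1,<)/U$ for some ultrafilter $U$ on $\omega$.
\item Let $\lambda\geq\aleph_2$ and let $\mathcal K$ be a class of linear orders of size $\lambda$. If every linear order of size $\lambda$ has a weakly skeleton like copy in some member of $\mathcal K$, then $\mathcal K$ contains $2^\lambda$ pairwise non-isomorphic orders.
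\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{ch}]
The orders in question are $\aleph_1$-saturated models of size $\mathfrak c$ of the complete theory of infinite discrete linear orders with endpoints. Under CH they are saturated, and so they are all isomorphic.

Suppose CH fails, and fix an ultrafilter $U_0$. For each ultrafilter $U_1$ let
\[
A(U_1)=\prod_n(n+1,<)/U_1,\qquad B(U_1)=A(U_1)^\omega/U_0.
\]
Both have size $\mathfrak c$. If $C$ is weakly skeleton like in $A(U_1)$, then its diagonal image is weakly skeleton like in $B(U_1)$: for $a=[(a_m)_{m<\omega}]$ take $C_a=\bigcup_mC_{a_m}$. By Theorem \ref{fs}, the orders $B(U_1)$ have $2^{\mathfrak c}$ isomorphism types. Choose $U_1$ with $B(U_1)\not\cong A(U_0)$. The ultraproducts by $U_0\otimes U_1$ of the orders of sizes $f(m,n)=m+1$ and $g(m,n)=n+1$ are $A(U_0)$ and $B(U_1)$, respectively.
\end{proof}

Products also show that neither classification can hold for every ultrafilter.

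\begin{prop}\label{product}
Let $U=U_0\otimes U_1$. In ZFC, the implication $(2)\implies(1)$ of Theorem \ref{main} fails for $U$. In ZF + DC, the implication $(2)\implies(1)$ of Theorem \ref{dc} fails for $U$.
\end{prop}

\begin{proof}
Let $f(m,n)=n+2$ and $g(m,n)=(n+2)^{m+1}$. For each $m$, Theorem \ref{iso} gives an isomorphism from $\prod_n(f(m,n),<)/U_1$ to $\prod_n(g(m,n),<)/U_1$. The $U_0$-ultraproduct of these maps is an isomorphism between the two ultraproducts by $U$, although $\lim_U\log f/\log g=0$. For the second statement take $g(m,n)=(m+1)(n+2)$, and use countable choice and the implication $(1)\implies(2)$ of Theorem \ref{dc}, which holds in ZF + DC for every ultrafilter by \cite[Theorem 3.1]{Kow}.
\end{proof}

Let $\operatorname{cof}(\mathcal N)$ be the cofinality of the null ideal. By a theorem of Bartoszy\'nski (see \cite[\S2.3]{BJ} and \cite[\S5]{Blass}), for any $h:\omega\to\omega$ tending to infinity, $\operatorname{cof}(\mathcal N)$ is the least size of a family of sets $S\subseteq\omega^2$ with $|S(n)|\leq h(n)$ for all $n$ such that for every $x\in\omega^\omega$ some $S^x$ is cofinite. Adding $\aleph_2$ Sacks reals side by side to a model of CH gives $\operatorname{cof}(\mathcal N)=\aleph_1<\mathfrak c$. By the next proposition, no ultrafilter in that model satisfies the equivalence of Theorem \ref{main}.

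\begin{prop}[ZFC]\label{slalom}
Suppose $\operatorname{cof}(\mathcal N)=\aleph_1$. If $f(n),g(n)\to\infty$ in the ordinary sense, then $\prod_n(f(n),<)/U\cong\prod_n(g(n),<)/U$ for every ultrafilter $U$ on $\omega$.
\end{prop}

\begin{proof}
Choose $h\to\infty$ such that $f(n),g(n)\geq2^{2h(n)^2}$ for almost all $n$. For these $n$, player II wins the Ehrenfeucht--Fra\"iss\'e game of length $2h(n)^2$ on the two finite orders. Let $d=[h]$. By Bartoszy\'nski's theorem, $\omega^\omega/U$ is a union of internal sets $Y_\xi$, $\xi<\omega_1$, with $|Y_\xi|\leq d$. By saturation there is a strictly increasing sequence $(t_\xi)_{\xi<\omega_1}$ below $d$.

Consider the ultraproduct of the games, an internal game of length $2d^2$. We build internal positions $p_\xi$ which are winning for II, such that $p_\xi$ extends all earlier positions and has length at most $2dt_\xi$. Start with the empty position, and use saturation at limits. To obtain $p_{\xi+1}$, let player I play all elements of $Y_\xi$ in each of the two orders, while II follows an internal winning strategy. This takes at most $2d$ moves. Each $p_\xi$ determines a partial isomorphism, and the union of these maps is total and onto.
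\end{proof}

\section{Proof of the ZF + DC Theorem}

The implications $(1)\implies(2)\implies(3)$ of Theorem \ref{dc} are proved in ZF + DC in \cite{Kow}. So it suffices to show, in each of the two models, that
\begin{equation}\label{noinj}
\text{if $\lim_U\frac{f(n)}{g(n)}=\infty$, then $\prod_nf(n)/U$ does not inject into $\prod_ng(n)/U$.}\tag{$\dagger$}
\end{equation}
Both proofs use one lemma about mutually generic extensions, in the spirit of the balance arguments of Larson and Zapletal \cite{GST}. The counting step at the end of its proof is taken from \cite{Kow}.

Given $f$ and $g$, let $\Omega=\{(n,k,l):k<f(n),\ l<g(n)\}$. A \textit{conflict} between $H_1,H_2\subseteq\Omega$ is a number $n$ for which there are $(n,k_1,l_1)\in H_1$ and $(n,k_2,l_2)\in H_2$ such that exactly one of $k_1=k_2$ and $l_1=l_2$ holds.

Call an ultrafilter $w$ on $\omega^2$ \textit{wide} if it contains $\{(n,k):k<f(n)\}$ and every $S\in w$ has $|S(n)|>g(n)$ for infinitely many $n$. In ZFC, if $u$ is a filter with $\lim_uf(n)/g(n)=\infty$, then some wide ultrafilter lies over $u$. Indeed, no set $\{(n,k):n\in A,\ k<f(n)\}$ with $A\in u$ is covered by finitely many sets $S$ which satisfy $|S(n)|\leq g(n)$ for almost all $n$.

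\begin{lem}\label{conflict}
Let $N$ be a transitive model of ZFC containing $f$ and $g$, and let $w$ be a wide ultrafilter of $N$. Let $G_1,G_2$ be mutually generic over $N$. For $i=1,2$ let $H_i\in N[G_i]$ be a subset of $\Omega$ such that $\pi[H_i]$ meets every member of $w$. Then $H_1$ and $H_2$ have infinitely many conflicts.
\end{lem}

\begin{proof}
Otherwise some $(t_1,t_2)\in G_1\times G_2$ forces that $\dot H_1$ and $\dot H_2$ have no conflict above some fixed $m$, where $\dot H_i$ is a name in the $i$th poset. Let $R_i\in N$ be the set of $z\in\Omega$ such that some extension of $t_i$ forces $z\in\dot H_i$. Since $t_1$ and $t_2$ can be extended independently, $R_1$ and $R_2$ have no conflict above $m$. Since $H_i\subseteq R_i$, both sets $\pi[R_i]$ belong to $w$.

Choose $n>m$ such that $Y=(\pi[R_1]\cap\pi[R_2])(n)$ has more than $g(n)$ elements. For $k\in Y$ choose $l_i(k)$ with $(n,k,l_i(k))\in R_i$. As $n$ is not a conflict, $l_1(k)=l_2(k')$ holds if and only if $k=k'$. So $l_1=l_2$ is an injection of $Y$ into $g(n)$, a contradiction.
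\end{proof}

\begin{thm}\label{noinacc}
Some generic extension of $L$ has an inner model of ZF + DC with a Ramsey ultrafilter $U$ which satisfies \eqref{noinj} for all $f$ and $g$.
\end{thm}

\begin{proof}
Let $G$ be $\mathbb C_{\omega_1}$-generic over $L$ and let $N_\alpha=L[G\rest\alpha]$. In $L[G]$, let $\mathbb P$ consist of the families $u\subseteq[\omega]^\omega$ which contain the cofinite sets, are closed under finite intersections, and belong to $L[r]$ for some real $r$. The last requirement is equivalent to $u\in N_\alpha$ for some $\alpha<\omega_1$. Order $\mathbb P$ by reverse inclusion.

The poset $\mathbb P$ is definable in $L[G]$ without parameters. It is also $\sigma$-closed. For suppose $(u_i)_{i<\omega}$ is decreasing, and $u_i$ is the $\gamma_i$th element of $L[r_i]$. By the countable chain condition, the sequence $(r_i,\gamma_i)_{i<\omega}$ lies in some $N_\alpha$, and hence so does $\bigcup_iu_i$.

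Force with $\mathbb P$ over $L[G]$, and let $U$ be the union of the generic filter. No reals are added. Any condition extends to an ultrafilter of $N_\alpha$ for all large $\alpha$. By density and Lemma \ref{cohen}(b), $U$ is therefore a Ramsey ultrafilter. Our model is $L(\mathbb R)[U]$, the least inner model of this extension containing $U$ and all the reals. As usual it satisfies ZF + DC, and each of its elements is definable in the extension from $U$, a real, and ordinals.

Suppose \eqref{noinj} fails there for $f$ and $g$. Fix a definition $\tau$ of an injection from $U$, a real $s$, and ordinals. Let $u_0\in\mathbb P$ force that $\lim_Uf(n)/g(n)=\infty$ and that $\tau$ defines an injection. Choose $\alpha$ such that $N=N_\alpha$ contains $f,g,s,u_0$. Strengthening $u_0$, we may assume that it is an ultrafilter of $N$, and then $\lim_{u_0}f(n)/g(n)=\infty$. In $N$ take a wide ultrafilter $w$ lying over $u_0$. Let $\Psi(u,x,y)$ be the statement
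\[
x\in\prod_nf(n),\quad y\in\prod_ng(n),\quad w^x\subseteq u\in\mathbb P,\quad\text{and}\quad u\Vdash_{\mathbb P}\tau([x])=[y].
\]
It is expressible in $L[G]$ with parameters from $N$.

Put $x_1(n)=c_\alpha(n)\bmod f(n)$. By genericity every member of $w^{x_1}$ is infinite, so $w^{x_1}$ is a condition below $u_0$. Since $\mathbb P$ adds no reals, there are $u_1$ and $y_1$ with $\Psi(u_1,x_1,y_1)$.

Now view $L[G]$ as a $\mathbb C_{[\alpha,\omega_1)}$-extension of $N$. There are a countable interval $A=[\alpha,\beta)$, a $\mathbb C_A$-name $\dot z\in N$ for $(u_1,x_1,y_1)$, and a condition $t\in G\rest A$ which forces in $\mathbb C_{[\alpha,\omega_1)}$ that $\Psi(\dot z)$ holds. In $N$ fix infinitely many disjoint copies of $A$ above $\beta$. By genericity, $G$ contains the copy of $t$ on one of them, say $A'$. Interchanging $A$ and $A'$ gives another generic filter over $N$ which contains $t$ and has the same extension $L[G]$. Evaluating $\dot z$ by it, we obtain $(u_2,x_2,y_2)\in N[G\rest A']$ which also satisfies $\Psi$ in $L[G]$.

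Let $Z$ be the set of $n$ such that exactly one of $x_1(n)=x_2(n)$ and $y_1(n)=y_2(n)$ holds. Given $B_i\in u_i$ for $i=1,2$, let $H_i=\{(n,x_i(n),y_i(n)):n\in B_i\}$. Since $w^{x_i}\subseteq u_i$, the set $\pi[H_i]$ meets every member of $w$. Lemma \ref{conflict}, applied to $G\rest A$ and $G\rest A'$, shows that $B_1\cap B_2\cap Z$ is infinite. Thus the closure of $u_1\cup u_2\cup\{Z\}$ under finite intersections is a condition below $u_0$. It forces that $\tau([x_i])=[y_i]$ for $i=1,2$, and that exactly one of $[x_1]=[x_2]$ and $[y_1]=[y_2]$ holds. This is impossible for an injective function.
\end{proof}

For the last result we use three facts about a model of ZF + AD + $V=L(\mathbb R)$. It satisfies DC \cite{Kec}, so forcing with $[\omega]^\omega$ adds no reals and preserves DC. Its $\omega_1$ is inaccessible in every inner model of ZFC. Finally, by Solovay's basis theorem (see \cite{KW}) and the scale theorem of Martin and Steel \cite{MS}, every true $\Sigma^2_1$ sentence is witnessed by a set of reals which is the projection of a tree on $\omega\times\lambda$ for some ordinal $\lambda$.

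\begin{thm}\label{ad}
If $L(\mathbb R)$ satisfies AD and $U$ is $[\omega]^\omega$-generic over $L(\mathbb R)$, then \eqref{noinj} holds in $L(\mathbb R)[U]$ for all $f$ and $g$.
\end{thm}

\begin{proof}
Work in $L(\mathbb R)$, and suppose that $p\in[\omega]^\omega$ forces $f,g,\tau$ to be a counterexample. Then $f(n)/g(n)\to\infty$ along $p$. Let $\mathcal H$ be the family of sets $\{(n,x(n),y(n)):n\in B\}\subseteq\Omega$ such that $B\in[p]^\omega$ and $B\Vdash\tau([x])=[y]$. It has the following properties.
\begin{enumerate}[(i)]
\item Any two members of $\mathcal H$ have only finitely many conflicts.
\item For every infinite $P\subseteq\{(n,k):n\in p,\ k<f(n)\}$ there is an infinite $H\in\mathcal H$ with $\pi[H]\subseteq P$.
\end{enumerate}
For (i), an infinite set of conflicts would be a condition forcing that $\tau$ is not an injective function. For (ii), choose $x\in\prod_nf(n)$ with $P^x$ infinite, and then choose $B\subseteq P^x$ which decides a representative of $\tau([x])$.

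The assertion that there are $f,g,p$ and $\mathcal H\subseteq\mathcal P(\Omega)$ satisfying (i) and (ii), with $f(n)/g(n)\to\infty$ along $p$, is a $\Sigma^2_1$ sentence. After changing these objects, we may therefore assume that $\mathcal H$ is the projection of a tree $T$. Let $N=L[T,f,g,p]$, a model of ZFC. In $N$ take a wide ultrafilter $w$ lying over the filter generated by $p$ and the cofinite sets.

Since $\omega_1$ is inaccessible in $N$, there are mutually $N$-generic filters $G_1,G_2$ on $\operatorname{Coll}(\omega,\mathfrak c^N)$. In $N[G_i]$ the family $w$ is countable, so some infinite $P_i\subseteq\{(n,k):n\in p,\ k<f(n)\}$ in $N[G_i]$ is almost contained in every member of $w$. The conclusion of (ii) for $P_i$ says that a certain tree, built from $T$ and $P_i$, is ill-founded. By absoluteness it has a witness $H_i\in\mathcal H\cap N[G_i]$. Then $\pi[H_i]$ is an infinite subset of $P_i$, so it meets every member of $w$. Lemma \ref{conflict} now contradicts (i).
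\end{proof}

Theorems \ref{noinacc} and \ref{ad} together prove Theorem \ref{dc}.

\end{document}
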